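\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Gbar}{\overline{\mathcal{G}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lra}{\leftrightarrow}

\title[RCOP block graphs have toric vanishing ideals]
{A short proof that RCOP block graphs have toric vanishing ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{colored Gaussian graphical models, RCOP models, block graphs,
toric ideals, Markov bases}

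\begin{document}

\begin{abstract}
An RCOP model is a Gaussian graphical model whose concentration matrices are
invariant under a group of symmetries of the graph. Coons, Maraj, Misra and
Sorea showed that on a block graph such a model has a toric vanishing ideal,
with a Markov basis of linear and quadratic binomials. We give a short,
self-contained proof, which also yields the uncolored theorem of Misra and
Sullivant. We then show that the linear binomials need not vanish on the
model of the completed graph, so that one formulation of the theorem needs an
extra hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A Gaussian graphical model prescribes zeros in the concentration matrix $K$
at the non-edges of a graph $G$. H{\o}jsgaard and Lauritzen \cite{HL08}
proposed to also prescribe equalities among the entries of $K$, recorded by a
coloring $\cG$ of $G$. The model is called RCOP when the color classes are
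the orbits of a group of automorphisms. The polynomial relations among the
entries of the covariance matrix $\Sigma=K^{-1}$ form its vanishing ideal
$I_\cG$.

For an uncolored block graph, Misra and Sullivant \cite{MS21} proved that the
vanishing ideal $I_G$ is toric and generated by quadrics, settling a
conjecture of Sturmfels and Uhler \cite{SU10}. Coons, Maraj, Misra and Sorea
\cite{CMMS} extended this to RCOP block graphs. Their proof uses the
uncolored theorem, a structure theory for colored paths and automorphisms,
and Jordan algebras. It then aligns two paths one edge at a time, with a case
analysis of the cliques at the vertex where they part. Biaggi, Draisma and
Mi\v{s}inov\'a \cite{BDM25} obtained the same generators for the larger class
of triangle-regular block graphs, and showed that no other connected colored
graph has a binomial ideal. They describe their proof of generation as
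inspired by \cite{CMMS,MS21}, with combinatorial shortcuts that avoid the
group. The proof below instead uses the group to root the graph, and it
assumes no result from these three papers.

To state the theorem, write $i\lra j$ for the shortest path between $i$ and
$j$, and $E(i\lra j)$ for its set of edges. Let $\Lambda(i\lra j)$ be the
multiset formed by the color of $i$, the color of $j$ and the colors of these
edges. The \emph{completion} $\Gbar$ is the complete graph in which each pair
$\{i,j\}$ is colored by $\Lambda(i\lra j)$, and $\cL_{\Gbar}$ is the linear
space of symmetric matrices that respect this coloring. As in \cite{CMMS},
all graphs are connected.

\begin{theorem}\label{thm:main}
Let $\cG$ be an RCOP block graph with underlying graph $G$. Then $I_\cG$ is
toric, and it is generated by the binomials
\begin{align}
&\sigma_{ij}-\sigma_{kl}
 &&\text{with } \Lambda(i\lra j)=\Lambda(k\lra l),\label{eq:lin}\\
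&\sigma_{ij}\sigma_{kl}-\sigma_{ik}\sigma_{jl}
 &&\text{with } E(i\lra j)\cup E(k\lra l)=E(i\lra k)\cup E(j\lra l),
 \label{eq:quad}
\end{align}
where unions are unions of multisets. The quadrics \eqref{eq:quad} generate
$I_G$, and the linear forms \eqref{eq:lin} generate the ideal
$I(\cL_{\Gbar})$ of the space $\cL_{\Gbar}$. Thus $I_\cG=I_G+I(\cL_{\Gbar})$.
\end{theorem}

This is the main result of \cite{CMMS} (Theorems 1.1 and 7.7), up to one
necessary correction. There the ideal generated by \eqref{eq:lin} is written
$I_{\Gbar}$, because Corollary~5.6 of that paper identifies it with the
vanishing ideal of the model of $\Gbar$. This identification can fail.
\emph{If $I_{\Gbar}$ is read as that vanishing ideal, then the formula
$I_\cG=I_G+I_{\Gbar}$ is false in general}; Example~\ref{ex:counter} is a
counterexample on nine vertices. We prove that the formula holds exactly when
$\cL_{\Gbar}$ is closed under inversion, and we give a sufficient condition
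for this in terms of the graph.

The proof has two steps. First, correlations multiply along shortest paths,
and this identifies $I_\cG$ with the kernel of a monomial map. Second, once
the graph is rooted, the image of a monomial records only the colors of the
endpoints and of the highest points, or \emph{tops}, of its paths. A path
with a deepest top can trade an endpoint with any path that starts below it,
and at most three trades give two monomials with the same image a common
factor.

Several ingredients are borrowed. The monomial map, the generators and the
dimension count in Proposition~\ref{prop:toric} come from \cite{MS21,CMMS}.
Describing a path by its endpoints and its top is familiar from the trek rule
for directed trees \cite{Sul08} and from Brownian motion tree models
\cite{SUZ20,BCEMR21}. Lemma~\ref{lem:four} is a form of the four-point
condition for trees \cite{Bun74}. Our contribution is the use of an invariant
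root together with the exchange argument of Section~\ref{sec:markov}.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:block} shows that $I_\cG$ is toric, Section~\ref{sec:root}
introduces tops, and Section~\ref{sec:markov} finishes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:completion}, which that proof does
not use, treats the ideal $I_{\Gbar}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The vanishing ideal of an RCOP model}
A \emph{colored graph} $\cG$ is a simple graph $G$ on $[n]$ with a coloring
$\lambda$ of its vertices and edges, in which no vertex has the color of an
edge. Let $\Gamma$ be its group of color-preserving automorphisms.

\begin{definition}
The colored graph $\cG$ is \emph{RCOP} if $\Gamma$ is transitive on every
color class of vertices and of edges.
\end{definition}

An uncolored graph is regarded as an RCOP graph with all colors distinct.

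Let $\cL_\cG$ be the space of real symmetric $n\times n$ matrices $K$ that
vanish at the non-edges of $G$, and in which $k_{ii}$ and $k_{ij}$ depend
only on $\lambda(i)$ and $\lambda(\{i,j\})$, respectively. It contains the
identity matrix, and its dimension is the number of colors. Let $\R[\Sigma]$
be the polynomial ring in the variables $\sigma_{ij}=\sigma_{ji}$. The
\emph{vanishing ideal} $I_\cG$ is the kernel of the map from $\R[\Sigma]$ to
the function field of $\cL_\cG$ that sends $\sigma_{ij}$ to $(K^{-1})_{ij}$.
It is prime and homogeneous. The entries of $K^{-1}$ generate the function
field, since inverting again recovers $K$. Hence
\begin{equation}\label{eq:dim}
\dim \R[\Sigma]/I_\cG=\text{the number of colors of }\cG .
\end{equation}

\subsection{Markov bases}
The kernel of a monomial map $\varphi$ is called a \emph{toric ideal}. It is
spanned by the differences $m-m'$ of monomials with $\varphi(m)=\varphi(m')$
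\cite[Lemma 4.1]{Stu96}. Let $\cB$ be a set of such differences. A
\emph{move} replaces a factor $p$ of a monomial by $q$, where $p-q$ or $q-p$
lies in $\cB$. Monomials joined by a sequence of moves are \emph{equivalent}.
If any two monomials with the same image are equivalent, then $\cB$ generates
$\ker\varphi$ and is called a \emph{Markov basis}.

\section{Block Graphs and the Shortest Path Map}\label{sec:block}

A \emph{block graph} is a complete graph, or a graph obtained from two
smaller block graphs by identifying a vertex of one with a vertex of the
other. Given a block graph $G$, let $T$ be the bipartite graph whose nodes
are the vertices and the maximal cliques of $G$, each clique being joined to
its vertices. We reserve the word \emph{vertex} for vertices of $G$.

For a complete graph $T$ is a star, and gluing two graphs at a vertex glues
their graphs $T$ at one node. So $T$ is a tree. A walk in $G$ becomes a walk
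in $T$ when we insert a clique between consecutive vertices, and a walk in a
tree visits every node of the path between its ends. Therefore the vertices
on the path from $i$ to $j$ in $T$ form the unique shortest path $i\lra j$ in
$G$, and
\begin{equation}\label{eq:walk}
\text{every walk from $i$ to $j$ in $G$ visits every vertex of $i\lra j$.}
\end{equation}

\begin{lemma}\label{lem:four}
If $i\lra j$ and $k\lra l$ share a vertex, then at least one of
$\sigma_{ij}\sigma_{kl}-\sigma_{ik}\sigma_{jl}$ and
$\sigma_{ij}\sigma_{kl}-\sigma_{jk}\sigma_{il}$ is a binomial of the form
\eqref{eq:quad}.
\end{lemma}

\begin{proof}
Let $c$ be a shared vertex. Suppose that one of $i\lra k$, $j\lra l$ avoids
$c$, and that one of $j\lra k$, $i\lra l$ does too. These two paths combine
to a walk from $i$ to $j$, or from $k$ to $l$, that avoids $c$. This
contradicts \eqref{eq:walk}. So both paths in one of the two pairs contain
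$c$. That pair has the same multiset of edges as the pair $i\lra j$,
$k\lra l$, namely the union of the $E(v\lra c)$ for $v=i,j,k,l$.
\end{proof}

From now on, $\cG$ is an RCOP block graph.

\begin{definition}[\cite{MS21,CMMS}]
Take a variable $t_\ell$ for each color $\ell$. The \emph{shortest path map}
is the monomial map
\[
\varphi_\cG\colon\R[\Sigma]\to\R[t],\qquad
\sigma_{ij}\mapsto t_{\lambda(i)}t_{\lambda(j)}
\prod_{e\in E(i\lra j)}t_{\lambda(e)} .
\]
\end{definition}

\begin{prop}\label{prop:toric}
The ideal $I_\cG$ equals $\ker\varphi_\cG$.
\end{prop}

\begin{proof}
Let $K\in\cL_\cG$ be positive definite. Write $K^{-1}=(s_{ij})$ and
$r_{ij}=s_{ij}/\sqrt{s_{ii}s_{jj}}$. If we delete row and column $c$ from
$K$, the inverse of the remaining matrix is the Schur complement
$(s_{ij}-s_{ic}s_{cj}/s_{cc})_{i,j\ne c}$. It is block diagonal, with one
block for each component of $G-c$. By \eqref{eq:walk}, it follows that
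$r_{ij}=r_{ic}r_{cj}$ for every interior vertex $c$ of $i\lra j$. Induction
on the length of the path gives
\[
s_{ij}=\sqrt{s_{ii}}\,\sqrt{s_{jj}}\prod_{\{u,v\}\in E(i\lra j)}r_{uv}.
\]
Since $K$ is $\Gamma$-invariant, so is $K^{-1}$. Hence $\sqrt{s_{ii}}$
depends only on $\lambda(i)$, and for an edge $\{u,v\}$ the number $r_{uv}$
depends only on its color. Substituting these numbers for the $t_\ell$ shows
that $\ker\varphi_\cG$ vanishes at $K^{-1}$. The positive definite matrices
are Zariski dense in $\cL_\cG$, so $\ker\varphi_\cG\subseteq I_\cG$. Both
ideals are prime, and $\dim\R[\Sigma]/\ker\varphi_\cG$ is at most the number
of colors. By \eqref{eq:dim}, they are equal.
\end{proof}

\section{Properties of RCOP Block Graphs}\label{sec:root}

The group $\Gamma$ acts on the tree $T$ and preserves its center, which is a
node or a pair of adjacent nodes. It cannot swap a vertex with a clique, so
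it fixes a node. Root $T$ at such a node. The \emph{depth} of a node is its
distance from the root; it is preserved by $\Gamma$. We say that $x$ is
\emph{below} $y$ if $y$ lies on the path from $x$ to the root, allowing
$x=y$.

\begin{definition}
The path from $i$ to $j$ in $T$ climbs to a node $x$ of least depth and then
descends. If $x$ is a vertex, the \emph{top} of $i\lra j$ is $x$. If $x$ is a
clique, the \emph{top} is the edge of $i\lra j$ inside that clique. In both
cases the \emph{depth of the top} is the depth of $x$.
\end{definition}

Thus $i\lra j$ consists of its top and of two \emph{climbs}, possibly empty,
from $i$ and from $j$ up to the top. Each edge of a climb lowers the depth by
two, whereas the two ends of a top edge have equal depth. Tops of the same
color have the same depth, because $\Gamma$ is transitive on color classes.

We identify the variable $\sigma_{ij}$ with the path $i\lra j$. A monomial of
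degree $d$ then has a multiset of $2d$ \emph{endpoint colors} and a multiset
of $d$ \emph{top colors}.

\begin{lemma}\label{lem:top}
\leavevmode
\begin{enumerate}
\item[(a)] Two paths with the same endpoint colors and the same top color
have the same multiset $\Lambda$.
\item[(b)] Two monomials with the same image under $\varphi_\cG$ have the
same endpoint colors and the same top colors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The given colors determine the lengths of the two climbs. An element of
$\Gamma$ that sends $i$ to $i'$ sends the climb of a given length from $i$ to
the climb of that length from $i'$. So the edge colors of the climbs are
determined as well.

(b) The endpoint colors are read off from the variables of vertex colors in
the image. To read off the top colors, keep those variables, and for each
edge $e=\{u,v\}$ substitute
\[
t_{\lambda(e)}\mapsto
\begin{cases}
t_{\lambda(u)}/t_{\lambda(v)} & \text{if $v$ is deeper than $u$,}\\
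t_{\lambda(e)}/(t_{\lambda(u)}t_{\lambda(v)})
 & \text{if $u$ and $v$ have equal depth.}
\end{cases}
\]
This is well defined, since $\Gamma$ preserves depth and is transitive on
color classes. The product along each climb telescopes. So if $i\lra j$ has
top $\tau$, then $\varphi_\cG(\sigma_{ij})$ becomes $t_{\lambda(\tau)}^2$
when $\tau$ is a vertex, and $t_{\lambda(\tau)}$ when $\tau$ is an edge.
\end{proof}

\section{Markov Bases of RCOP Block Graphs}\label{sec:markov}

Let $\cB$ be the set of binomials \eqref{eq:lin} and \eqref{eq:quad}. It lies
in $\ker\varphi_\cG$ by the definition of $\varphi_\cG$, so moves preserve
endpoint colors and top colors. For $\gamma\in\Gamma$, replacing
$\sigma_{ij}$ by $\sigma_{\gamma(i)\gamma(j)}$ is a linear move.

Given a top color $\theta$, write $[A,B]$ for any variable with top color
$\theta$ and endpoint colors $A$ and $B$. By Lemma~\ref{lem:top}(a), any two
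such variables differ by a linear move.

\begin{lemma}\label{lem:exchange}
Let $m=[A,B]\,m_1$ be a monomial in which the tops of color $\theta$ have the
greatest depth. Let $C$ be an endpoint color of $m_1$ that is also an
endpoint color of some path with top color $\theta$. Then $m$ is equivalent
to a multiple of $[A,C]$ or to a multiple of $[B,C]$.
\end{lemma}

\begin{proof}
Let $[A,B]=\sigma_{ij}$, with top $\tau$. Take a path with top color $\theta$
and an endpoint of color $C$, and move its top to $\tau$ by an element of
$\Gamma$. This gives a vertex $k$ of color $C$ below a vertex $c$ of $\tau$.
Some factor of $m_1$ has an endpoint of color $C$, and after a linear move
that factor is $\sigma_{kl}$ for some $l$. Its top is no deeper than $\tau$,
so $k\lra l$ climbs through $c$.

Hence $i\lra j$ and $k\lra l$ share $c$. By Lemma~\ref{lem:four}, a move
replaces $\sigma_{ij}\sigma_{kl}$ by $\sigma_{ik}\sigma_{jl}$ or by
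$\sigma_{jk}\sigma_{il}$. Each of $i,j,k$ is below a vertex of $\tau$, so the
top of the new factor $\sigma_{ik}$ or $\sigma_{jk}$ is either $\tau$ or
strictly deeper than $\tau$. It cannot be deeper, because moves preserve top
colors. So this factor is $[A,C]$ or $[B,C]$.
\end{proof}

\begin{theorem}\label{thm:markov}
The set $\cB$ is a Markov basis for $\ker\varphi_\cG$.
\end{theorem}

\begin{proof}
Let $m$ and $m'$ be monomials with the same image. By
Lemma~\ref{lem:top}(b) they have the same endpoint colors and top colors, and
hence the same degree. In degree zero they are equal. In positive degree it
suffices to make them share a variable by moves, since we may then cancel it
and use induction on the degree.

Let $\theta$ be the color of a deepest top of $m$. Then $m$ has a factor
$[A,B]$ and $m'$ has a factor $[C,D]$. If $C\notin\{A,B\}$, then $C$ is an
endpoint color of $m/[A,B]$, and Lemma~\ref{lem:exchange} lets us replace $m$
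by a multiple of $[A,C]$ or $[B,C]$. So in any case, after renaming colors,
we may assume that
\[
[A,B]\text{ divides }m\qquad\text{and}\qquad [A,C]\text{ divides }m'.
\]
If $B=C$, we are done. Otherwise, comparing endpoint colors shows that $C$
occurs in $m/[A,B]$ and that $B$ occurs in $m'/[A,C]$. By
Lemma~\ref{lem:exchange},
\begin{center}
$m$ is equivalent to a multiple of $[A,C]$ or of $[B,C]$, and\\
$m'$ is equivalent to a multiple of $[A,B]$ or of $[B,C]$.
\end{center}
If the first alternative holds in either line, then $[A,C]$ or $[A,B]$ is a
common factor. If it holds in neither, then $[B,C]$ is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:toric} and Theorem~\ref{thm:markov}, the ideal
$I_\cG$ is toric and is generated by \eqref{eq:lin} and \eqref{eq:quad}.
Apply this to $G$ with all colors distinct. The forms \eqref{eq:lin} are then
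zero, so the quadrics \eqref{eq:quad} generate $I_G$. Finally, the forms
\eqref{eq:lin} of $\cG$ are the linear equations that define $\cL_{\Gbar}$.
\end{proof}

\section{Completions of RCOP Block Graphs}\label{sec:completion}

In an RCOP graph the color of an edge determines the colors of its ends. So
the coloring of $\Gbar$ extends that of $\cG$, and $\Gbar$ is the completion
of \cite[Definition 5.1]{CMMS}. We now compare $I(\cL_{\Gbar})$ with the
vanishing ideal $I_{\Gbar}$, which is the ideal of the \emph{inverses} of the
matrices in $\cL_{\Gbar}$.

\begin{prop}\label{prop:criterion}
The formula $I_\cG=I_G+I_{\Gbar}$ holds if and only if $\cL_{\Gbar}$ contains
the inverse of each of its invertible elements. In that case
$I_{\Gbar}=I(\cL_{\Gbar})$.
\end{prop}

\begin{proof}
The three ideals are homogeneous, and $I_G$ is generated by quadrics. So if
the formula holds, the forms \eqref{eq:lin} lie in $I_{\Gbar}$. This says
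that $\cL_{\Gbar}$ is closed under inversion. Conversely, if it is closed,
then inversion permutes its invertible elements, which are dense. Hence
$I_{\Gbar}=I(\cL_{\Gbar})$, and Theorem~\ref{thm:main} gives the formula.
\end{proof}

\begin{example}\label{ex:counter}
Take vertices $a_s,b_s,v_s$ for $s\in\mathbb{Z}/3$. Let the six vertices
$a_s,b_s$ form a clique, and join each $v_s$ to $a_s$ only. Color vertices
and edges by their orbits under the shift $s\mapsto s+1$. This is an RCOP
block graph. The edges $\{a_0,a_1\}$ and $\{a_0,a_2\}$ have the same color,
so $\sigma_{v_0a_1}-\sigma_{v_0a_2}$ is one of the forms \eqref{eq:lin}.

In $\Gbar$, the three edges $\{v_s,b_s\}$ form a color class, and so do the
three edges $\{b_s,a_{s+1}\}$. Let $N$ be the adjacency matrix of their
union, which consists of the three disjoint paths $v_s,b_s,a_{s+1}$. Then
$K=2\,\mathrm{Id}-N$ is a positive definite matrix in $\cL_{\Gbar}$, and
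\[
(K^{-1})_{v_0a_1}=\tfrac14,\qquad (K^{-1})_{v_0a_2}=0 .
\]
So $K^{-1}\notin\cL_{\Gbar}$, and $I_\cG\neq I_G+I_{\Gbar}$.
\end{example}

The discrepancy with \cite{CMMS} comes from Lemma~4.10(1) there, which
asserts that an edge with equally colored ends is always reversed by an
element of $\Gamma$. In the example, an element of $\Gamma$ that sends $a_0$
to $a_1$ must send $b_0$ to $b_1$, and then $a_1$ to $a_2$. So $\{a_0,a_1\}$
is never reversed. If reversibility is taken as a hypothesis, the original
formulation is recovered.

\begin{prop}\label{prop:reversible}
Suppose that every edge with equally colored ends is reversed by an element
of $\Gamma$. Then $\Gbar$ is RCOP, the forms \eqref{eq:lin} generate
$I_{\Gbar}$, and $I_\cG=I_G+I_{\Gbar}$.
\end{prop}

\begin{proof}
We first glue automorphisms, as in \cite[Lemma 4.10(2)]{CMMS}.

\emph{Claim. If $j$ and $l$ have the same color and are below a vertex $c$
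that lies on both $i\lra j$ and $i\lra l$, then some element of $\Gamma$
fixes $i$ and sends $j$ to $l$.}

We may assume $j\ne l$; as their depths are equal, neither of them is $c$.
Choose $\gamma\in\Gamma$ with $\gamma(j)=l$. It fixes $c$, since it preserves
the rooted tree. So it maps the component $H$ of $G-c$ containing $j$ onto
the component $H'$ containing $l$. Neither contains $i$, by \eqref{eq:walk}.
Take the map that is $\gamma$ on $H$, is $\gamma^{-1}$ on $H'$ if $H'\ne H$,
and is the identity elsewhere. It lies in $\Gamma$, which proves the claim.

Now let $\Lambda(i\lra j)=\Lambda(k\lra l)$, labeled so that
$\lambda(i)=\lambda(k)$ and $\lambda(j)=\lambda(l)$. We show that some
element of $\Gamma$ maps the first path to the second. By
Lemma~\ref{lem:top}(b), the tops have the same color. If they are vertices,
use $\Gamma$ to arrange $i=k$. The tops then coincide, and the claim applies
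at this vertex. Otherwise the tops are edges $\{a,b\}$ and $\{a',b'\}$, with
$i,j,k,l$ below $a,b,a',b'$, respectively. An element of $\Gamma$ sending $i$
to $k$ sends $a$ to $a'$, so $\lambda(a)=\lambda(a')$. Using $\Gamma$, and
reversing the edge if necessary, we arrange $a=a'$ and $b=b'$. The claim at
$b$ sends $j$ to $l$ and fixes $i$. The claim at $a$ then sends $i$ to $k$
and fixes $l$.

Hence the color classes of $\Gbar$ are the orbits of $\Gamma$, and
$\cL_{\Gbar}$ is the space of all $\Gamma$-invariant symmetric matrices. This
space is closed under inversion, so Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Discussion}
The proof of Theorem~\ref{thm:main} uses the group for three purposes: to
make $K^{-1}$ respect the colors, to make depths and climbs depend only on
colors, and to move a path to a prescribed endpoint or top. The
triangle-regular graphs of \cite{BDM25} need not have such a group, and we
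make no claim about them here. Their theorem lists the generators directly,
so Example~\ref{ex:counter} does not affect it. It would be interesting to
know whether the same exchange argument shortens their proof too.

\begin{thebibliography}{BCEMR21}

\bibitem[BDM25]{BDM25}
B.~Biaggi, J.~Draisma and M.~Mi\v{s}inov\'a,
\emph{Binomiality of colored Gaussian models}, arXiv:2507.06437 (2025).

\bibitem[BCEMR21]{BCEMR21}
T.~Boege, J.~I. Coons, C.~Eur, A.~Maraj and F.~R\"ottger,
\emph{Reciprocal maximum likelihood degrees of Brownian motion tree models},
Le Matematiche \textbf{76} (2021); arXiv:2009.11849.

\bibitem[Bun74]{Bun74}
P.~Buneman, \emph{A note on the metric properties of trees},
J. Combin. Theory Ser. B \textbf{17} (1974), 48--50.

\bibitem[CMMS]{CMMS}
J.~I. Coons, A.~Maraj, P.~Misra and M.-\c{S}. Sorea,
\emph{Symmetrically colored Gaussian graphical models with toric vanishing
ideals}, SIAM J. Appl. Algebra Geom. \textbf{7} (2023);
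arXiv:2111.14817. Our numbering and comments refer to the arXiv version.

\bibitem[HL08]{HL08}
S.~H{\o}jsgaard and S.~L. Lauritzen,
\emph{Graphical Gaussian models with edge and vertex symmetries},
J. R. Stat. Soc. Ser. B \textbf{70} (2008), 1005--1027.

\bibitem[MS21]{MS21}
P.~Misra and S.~Sullivant,
\emph{Gaussian graphical models with toric vanishing ideals},
Ann. Inst. Statist. Math. \textbf{73} (2021); arXiv:1912.02265.

\bibitem[Stu96]{Stu96}
B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes},
University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem[SU10]{SU10}
B.~Sturmfels and C.~Uhler,
\emph{Multivariate Gaussians, semidefinite matrix completion, and convex
algebraic geometry}, Ann. Inst. Statist. Math. \textbf{62} (2010), 603--638.

\bibitem[SUZ20]{SUZ20}
B.~Sturmfels, C.~Uhler and P.~Zwiernik,
\emph{Brownian motion tree models are toric},
Kybernetika \textbf{56} (2020); arXiv:1902.09905.

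\bibitem[Sul08]{Sul08}
S.~Sullivant, \emph{Algebraic geometry of Gaussian Bayesian networks},
Adv. in Appl. Math. \textbf{40} (2008), 482--513.

\end{thebibliography}

\end{document}
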